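# Conjugate phase retrieval from 4M − 6 real vectors, by counting monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Lai proved that a generic family of $N\ge 4M-6$ real vectors determines every vector of $\mathbb C^M$, $M\ge4$, up to a global phase and conjugation, from the moduli of its inner products with the family. Their proof rests on the dimension theory of algebraic varieties. We give a short, self-contained proof by linear algebra. Its key step is that more than $n$ vectors in an $n$-dimensional vector space are linearly dependent. As a complement, we show that $4M-6$ is the exact generic threshold.

## 1. Introduction

Let $\Phi\in\mathbb R^{M\times N}$ have columns $\varphi_1,\dots,\varphi_N$. Write $x\cdot t=\sum_j x_jt_j$, which equals $\langle x,t\rangle$ when $t$ is real. Call $x,y\in\mathbb C^M$ *equivalent* if $x=\lambda y$ or $x=\lambda\bar y$ for some $\lambda$ with $|\lambda|=1$.

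The matrix $\Phi$ is *conjugate phase retrievable* if
$$|x\cdot\varphi_n|=|y\cdot\varphi_n|\ \text{ for all } n\quad\Longrightarrow\quad x \text{ and } y \text{ are equivalent}.$$
Otherwise we call $\Phi$ *bad*. Taking $y=0$ shows that a conjugate phase retrievable $\Phi$ has rank $M$, so it is a frame.

**Theorem 1.** *Let $M\ge4$ and $N\ge4M-6$. The bad matrices form a closed subset of $\mathbb R^{M\times N}$ on which some nonzero polynomial vanishes. Consequently, the conjugate phase retrievable frames form an open dense set whose complement has Lebesgue measure zero.*

The last sentence is the main theorem of Evans and Lai [5, Theorem 2.5], with "generic" as in their Definition 2.1.

### Previous work

The proof in [5] has four ingredients:

1. an entrywise induction showing that $\operatorname{Re}(xx^*)$ determines $x$ up to equivalence;
2. the generic recovery theorem of Wang and Xu [8, Theorem 3.2 and Corollary 3.3], which depends on the dimension theory of complex varieties and their real points;
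3. the complex and real dimensions of the varieties of symmetric matrices of bounded rank;
4. a verification of the "admissibility" hypothesis of Wang and Xu.

This method descends from Balan, Casazza and Edidin [2] and from Conca, Edidin, Hering and Vinzant [3]. It is surveyed in [9]. Another route to such results uses stratifications and the dimension theory of semialgebraic sets. The general theorem of Dym and Gortler [4], proved that way, gives the bound $4M+1$ for the present problem. I know of no earlier proof of the bound $4M-6$ that avoids both dimension theories.

### What is new

The contribution is the proof in Section 2. It uses no algebraic or semialgebraic geometry and no result from the phase retrieval literature. Apart from linear algebra and compactness, it needs only the fact that the zero set of a nonzero real polynomial has measure zero. It also proves that the whole set of conjugate phase retrievable frames is open, which is not argued separately in [5].

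The idea is as follows. After a change of coordinates, each entry in the first row of a bad matrix satisfies a *monic* quadratic equation. The coefficients of all these equations together involve fewer than $MN$ numbers. Using the equations to eliminate squares, we map the monomials in the $MN$ entries into a space too small for them to remain independent. A linear relation among them is the required polynomial.

Several ingredients are borrowed. The reduction to quadratic forms of rank at most four is that of [5], and is reproved here in a few lines. The count adapts the classical proof that $k+1$ polynomials in $k$ variables are algebraically dependent. The principle that a few generic points suffice to test a family of polynomials with few parameters appears in Heintz and Schnorr [6]. For openness in ordinary phase retrieval, see [1] and the compactness argument in [8, Theorem 2.3].

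Section 3 is not needed for Theorem 1. It proves sharpness and answers questions from [5, §7.1].

## 2. Proof of Theorem 1

### Step 1. Bad matrices lie on quadrics

For $x=a+ib$ and $y=c+id$ with $a,b,c,d\in\mathbb R^M$, consider the quadratic form on $\mathbb R^M$
$$q(t)=|x\cdot t|^2-|y\cdot t|^2=(a\cdot t)^2+(b\cdot t)^2-(c\cdot t)^2-(d\cdot t)^2. \tag{1}$$
If $x$ and $y$ are equivalent, then $q=0$. Conversely, $q=0$ gives the polynomial identity
$$(x\cdot t)(\bar x\cdot t)=(y\cdot t)(\bar y\cdot t).$$
If one of $x,y$ is zero, so is the other. Otherwise the complex hyperplane $x\cdot t=0$ lies in the union of the hyperplanes $y\cdot t=0$ and $\bar y\cdot t=0$, so it equals one of them. Thus $x=\lambda y$ or $x=\lambda\bar y$, and the identity forces $|\lambda|=1$. Hence:

> $\Phi$ is bad if and only if some nonzero form of type (1) vanishes at all its columns.

### Step 2. Counting monomials

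Write $t=(u,v)\in\mathbb R^4\times\mathbb R^{M-4}$. Call a quadratic form *standard* if it can be written as
$$q(t)=p(u+Bv), \tag{2}$$
where $B$ is a real $4\times(M-4)$ matrix and $p(u)$ is a real quadratic form in four variables in which $u_1^2$ has coefficient $1$. The entries of $B$ and the other nine coefficients of $p$ make up $4(M-4)+9=4M-7$ *parameters*.

**Claim.** *There is a nonzero polynomial $P$ such that $P(\Phi)=0$ whenever some standard form vanishes at all columns of $\Phi$.*

Let $s_1,\dots,s_N$ be the first row of $\Phi$. Let $\xi$ list the other entries of $\Phi$ together with the parameters. Since $N\ge4M-6$, the length of $\xi$ is
$$(M-1)N+4M-7\le MN-1.$$
When (2) is expanded, the equations $q(\varphi_n)=0$ become
$$s_n^2=\alpha_n(\xi)\,s_n+\beta_n(\xi),\qquad n=1,\dots,N. \tag{3}$$
Here $\alpha_n,\beta_n$ are fixed polynomials. They have degree at most $5$, because each term of (2) contains at most one coefficient of $p$, two entries of $B$ and two entries of $t$.

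For each monomial $m$ in the entries of $\Phi$, there are polynomials $f_{m,J}$ of degree at most $5\deg m$ such that
$$m(\Phi)=\sum_{J\subseteq\{1,\dots,N\}}f_{m,J}(\xi)\prod_{n\in J}s_n\qquad\text{whenever (3) holds.} \tag{4}$$
This follows by induction on $\deg m$, starting from $m=1$. Multiplying (4) by an entry of $\xi$ raises the degree in $\xi$ by one. Multiplying by $s_n$, and then replacing $s_n^2$ using (3), raises it by at most five.

There are $\binom{D+MN}{MN}\ge D^{MN}/(MN)!$ monomials $m$ of degree at most $D$. Their tuples $(f_{m,J})_J$ all lie in a vector space of dimension at most
$$2^N(5D+1)^{MN-1}.$$
For large $D$ the number of monomials exceeds this dimension. So there are real numbers $c_m$, not all zero, with $\sum_m c_mf_{m,J}=0$ for every $J$. The polynomial $P=\sum_m c_m m$ is nonzero, and by (4) it vanishes at $\Phi$ whenever (3) holds. This proves the claim.

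### Step 3. The polynomial $P$ vanishes at every bad matrix

Let $\Phi$ be bad, and let $q\neq0$ be a form of type (1) vanishing at its columns. Choose a real $4\times M$ matrix $A$ of rank $4$ whose row space contains $a,b,c,d$. Then $q(t)=r(At)$ for some quadratic form $r$ on $\mathbb R^4$.

For $G\in\mathbb R^{M\times M}$, let $C$ consist of the first four columns of $AG$. Each of
$$\det G,\qquad \det C,\qquad q(Ge_1)$$
is a nonzero polynomial in the entries of $G$. So all three are nonzero for a dense set of $G$. For such $G$ we can write $AG=C\,[\,I_4\ \ B\,]$, and then
$$\frac{q(Gt)}{q(Ge_1)}=p(u+Bv),\qquad\text{where } p(w)=\frac{r(Cw)}{q(Ge_1)}.$$
Putting $t=e_1$ gives $p(1,0,0,0)=1$, so this form is standard. It vanishes at the columns of $G^{-1}\Phi$, and therefore $P(G^{-1}\Phi)=0$. Letting $G$ tend to the identity gives $P(\Phi)=0$.

### Step 4. The bad set is closed

The forms of type (1) are exactly those with at most two positive and at most two negative eigenvalues, counted with multiplicity. Indeed, every form with such eigenvalues has type (1) by the spectral theorem. Conversely, every three-dimensional subspace contains a nonzero $t$ orthogonal to $a$ and $b$, and there (1) is nonpositive. So (1) cannot have three positive eigenvalues. Likewise it cannot have three negative ones.

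Since eigenvalues are continuous, the forms of type (1) with norm one make up a compact set.

Now let $\Phi_j\to\Phi$ with each $\Phi_j$ bad. By Step 1, choose $q_j$ in this compact set vanishing at the columns of $\Phi_j$. A subsequential limit of the $q_j$ is a nonzero form of type (1) vanishing at the columns of $\Phi$. Hence $\Phi$ is bad.

The bad set is thus closed and contained in the null set $\{P=0\}$. Its complement is open, dense and of full measure. ∎

## 3. Complements

Following [5], let $N^*(M)$ be the least $N$ for which a generic real $M\times N$ frame is conjugate phase retrievable. Let $N_*(M)$ be the least $N$ for which some such frame is. Evans and Lai ask for these numbers when $M\ge4$, and whether $N_*(M)<N^*(M)$ can occur.

We first determine $N^*(M)$. The argument adapts Li's use of the implicit function theorem for ordinary complex phase retrieval with $4M-5$ vectors [7, Theorem 1.2].

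**Proposition 2.** *If $M\ge4$ and $N\le4M-7$, the bad set has nonempty interior. Hence $N^*(M)=4M-6$.*

*Proof.* Deleting columns is an open map that preserves badness, so we may assume $N=4M-7$. Write $q_\theta$ for the standard form with parameters $\theta\in\mathbb R^N$. Let $\theta_0$ correspond to
$$B=0,\qquad p=u_1^2+u_2^2-u_3^2-u_4^2,$$
and let $Z\subset\mathbb R^M$ be the zero set of $q_{\theta_0}$.

At $\theta_0$, the partial derivatives of $q_\theta$ with respect to the parameters are the nine monomials $u_iu_j\neq u_1^2$ and the terms $\pm2u_iv_j$. A nontrivial linear combination of them is a nonzero polynomial $t_1\ell(t')+h(t')$, where $t'=(t_2,\dots,t_M)$.

Such a polynomial cannot vanish on $Z$. Indeed, $Z$ has two distinct points above each $t'$ in the open set $t_2^2<t_3^2+t_4^2$. Vanishing at both would force $\ell=h=0$ on that open set, and hence identically.

The gradients $\nabla_\theta q_\theta(t)|_{\theta=\theta_0}$, $t\in Z$, therefore span $\mathbb R^N$. Choose $N$ points of $Z$ whose gradients form a basis, and let $\Phi_0$ have these columns. By the implicit function theorem, for every $\Phi$ near $\Phi_0$ the $N$ equations $q_\theta(\varphi_n)=0$ have a solution $\theta$ near $\theta_0$. The corresponding $p$ still has two positive and two negative eigenvalues. So $q_\theta$ is a nonzero form of type (1), and $\Phi$ is bad. ∎

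Steps 1 and 4 hold for all $M$ and $N$. They give an exact criterion:

> $\Phi$ is bad if and only if its columns are zeros of a nonzero quadratic form with at most two eigenvalues of each sign.

This also recovers the low-dimensional theorem [5, Theorem 2.4]. For $M=2,3$, the eigenvalue condition excludes only the definite forms on $\mathbb R^3$. These vanish at all columns only when $\Phi=0$, which is bad. So $\Phi$ is conjugate phase retrievable exactly when no nonzero quadratic form vanishes at its columns. This requires $N\ge M(M+1)/2$, and at equality it is the determinant condition of [5].

For $M=4$, the criterion answers the second question.

**Proposition 3.** *$N_*(4)=9<10=N^*(4)$.*

*Proof.* In $\mathbb R\times\mathbb R^3$, take the nine vectors
$$(1,\pm e_i)\quad(1\le i\le3),\qquad (5,\,3e_i+4e_j)\quad(1\le i<j\le3).$$
Suppose that a form with symmetric matrix $(Q_{ij})_{0\le i,j\le3}$ vanishes at all of them. The first six give $Q_{0i}=0$ and $Q_{ii}=-Q_{00}$ for $1\le i\le 3$. The last three then give $Q_{ij}=0$ for $1\le i<j\le3$. Thus $Q$ is a multiple of $\operatorname{diag}(1,-1,-1,-1)$. If nonzero, it has three eigenvalues of one sign. So the nine vectors are conjugate phase retrievable.

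If $N\le8$, the forms vanishing at all columns make up a space of dimension at least $10-8=2$. Order the eigenvalues as $\lambda_1\ge\dots\ge\lambda_4$. The function $\lambda_2+\lambda_3$ is continuous and odd on the connected unit sphere of this space, so it has a zero. There $\lambda_2\ge0\ge\lambda_3$, so the form has at most two eigenvalues of each sign, and $\Phi$ is bad. Finally, $N^*(4)=10$ by Proposition 2. ∎

We do not determine $N_*(M)$ for $M\ge5$.

## References

[1] R. Balan, *Stability of phase retrievable frames*, arXiv:1308.5465.

[2] R. Balan, P. Casazza and D. Edidin, *On signal reconstruction without phase*, Appl. Comput. Harmon. Anal. 20 (2006), 345–356.

[3] A. Conca, D. Edidin, M. Hering and C. Vinzant, *An algebraic characterization of injectivity in phase retrieval*, Appl. Comput. Harmon. Anal. 38 (2015); arXiv:1312.0158.

[4] N. Dym and S. J. Gortler, *Low dimensional invariant embeddings for universal geometric learning*, arXiv:2205.02956.

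[5] L. Evans and C.-K. Lai, *Conjugate phase retrieval on $\mathbb C^M$ by real vectors*, arXiv:1709.08836. Numbering refers to the arXiv version.

[6] J. Heintz and C.-P. Schnorr, *Testing polynomials which are easy to compute*, Proc. 12th ACM Symposium on Theory of Computing (1980).

[7] Z. Li, *Resolution of Vinzant's conjecture on phase retrieval injectivity*, arXiv:2606.17922.

[8] Y. Wang and Z. Xu, *Generalized phase retrieval: measurement number, matrix recovery and beyond*, arXiv:1605.08034.

[9] Z. Xu, *Signal recovery on algebraic varieties using linear samples*, arXiv:2506.17572.
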